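\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\bfHom}{\mathbf{Hom}}
\newcommand{\sM}{s\mathcal{M}}
\newcommand{\sR}{s\mathcal{R}}
\newcommand{\sP}{s\mathcal{P}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\free}[1]{\langle #1\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Mod}{Mod}

\title{Derived logarithmic geometry without group completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

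\begin{document}
\begin{abstract}
We give short proofs of the theorems of Sagave, Sch\"urg and Vezzosi that
log simplicial rings form a model category and that derived log-\'etale
and log-smooth maps truncate to log-\'etale and log-smooth maps.
\end{abstract}
\maketitle

\section{Introduction}

Logarithmic geometry allows one to treat a degenerate fibre as if it were
smooth, and derived geometry does something similar for an obstructed
moduli problem. To combine the two, one needs a homotopy theory of log
rings, and one needs to know how its \'etale and smooth maps relate to
those of Kato~\cite{Kat89}.

Both were supplied by Sagave, Sch\"urg and Vezzosi. The main theorem of
their paper is the existence of the \emph{log model structure}
\cite[Theorem~3.13]{SSV16}. They obtain it by localizing at an infinite
set of maps built from group completions. These come from an auxiliary
model structure on simplicial commutative monoids, which is analyzed with
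the bar construction and the Bousfield--Friedlander theorem.

The principal result of the second half of their paper is that derived
log-\'etale and log-smooth maps have Kato's lifting properties on $\pi_0$
\cite[Theorems~5.6 and~6.4]{SSV16}. It rests on the fact that a strict
square zero extension of integral log rings comes from a log-derivation
\cite[Theorem~4.17]{SSV16}. Their proof of this fact first treats rings,
then shows that the extension is exact, and then builds the monoid part of
the derivation from homotopy pushouts of group completions.

Later work has widened the setting. Versions of the theorem on square zero
extensions are due to Lundemo \cite[\S 7]{Lun23} and Zhang
\cite[\S 3]{Zha26} for log ring spectra and animated log rings, and to van
der Horst and Lundemo \cite[\S 8]{HL26} for associative log rings. These
results are more general, and each relies on an $\infty$-categorical
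theory of log rings set up beforehand.

The purpose of this note is to prove the four cited theorems of
\cite{SSV16}, at full strength, by direct computation. In
Section~\ref{sec:log} we construct the log model structure by inverting a
single map between finite cell complexes. The local objects are found by
computing one homotopy fibre, and the local equivalences by writing down
one pullback square. In Section~\ref{sec:der} we give a formula for the
derivation attached to a square zero extension, on the \v{C}ech nerve of
the extension. The formula treats the ring and the monoid together, and it
produces a strictly cartesian square. In Section~\ref{sec:etale} we map
into this square and read off both lifting properties.
Sections~\ref{sec:der} and~\ref{sec:etale} do not depend on the log model
structure.

No group completion occurs in the proofs, and no result of \cite{SSV16} is
assumed. We quote only general theorems on model categories and the
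universal property of log differentials, all of which the original proofs
also use. Neither localization at one map nor the torsor point of view on
extensions is new; their sources are given in
Remarks~\ref{rem:credit-local} and~\ref{rem:credit-torsor}.

\subsection*{Notations}
Rings and monoids are commutative. We write $\sM$ and $\sR$ for the
categories of simplicial monoids and simplicial rings, and $\free{K}$ for
the free simplicial monoid on a simplicial set $K$. The objects of $\sP$
are the \emph{pre-log simplicial rings}: pairs $(A,M)$ with $A\in\sR$ and
$M\in\sM$, together with a map $\alpha$ from $M$ to the multiplicative
monoid of $A$. Morphisms are compatible pairs $(f,f^\flat)$. Limits and
colimits in $\sP$ are formed in each component and each degree.

In all these categories $(X\otimes K)_n=\coprod_{K_n}X_n$, and
$\bfHom(X,Y)$ is the simplicial set whose $n$-simplices are the maps
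$X\to Y^{\Delta^n}$. The category of objects under $X$ and over $Y$ is
$X/\sP/Y$, and $\bfHom_{X//Y}$ denotes its simplicial mapping spaces.
Derived mapping spaces are written $\Map$. Discrete objects are regarded
as constant simplicial objects.

\section{Logarithmic simplicial rings}\label{sec:log}

Besides elementary model category theory, we use the following two
results.
\begin{itemize}
\item[(Q)] The simplicial algebras over a finitary algebraic theory, with
one or several sorts, form a simplicial model category whose weak
equivalences and fibrations are detected on underlying simplicial sets. It
is cofibrantly generated by the free maps on boundary and horn inclusions
\cite[II.4]{Qui67}, \cite[\S 7]{Rez02}. The model categories $\sM$ and
$\sR$ so obtained are left proper \cite[Theorem~9.1]{Rez02},
\cite[Lemma~3.1.2]{Sch97}.
\item[(H)] Let $\lambda$ be a map in a left proper simplicial cellular
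model category. Call $Y$ \emph{$\lambda$-local} if it is fibrant and
$\Map(\lambda,Y)$ is a weak equivalence. Call $g$ a \emph{$\lambda$-local
equivalence} if $\Map(g,Y)$ is a weak equivalence for all $\lambda$-local
$Y$. Then the given cofibrations and the $\lambda$-local equivalences
define a left proper simplicial cellular model structure whose fibrant
objects are the $\lambda$-local ones. A $\lambda$-local equivalence
between $\lambda$-local objects is a weak equivalence
\cite[Theorems~4.1.1 and~3.2.13]{Hir03}.
\end{itemize}

\subsection{The pre-log model structures}
Pre-log rings are the algebras over a theory with two sorts. So (Q) gives
the \emph{projective} model structure on $\sP$, with componentwise weak
equivalences and fibrations. It will be used from Section~\ref{sec:der}
on. In this section we work with the \emph{injective} model structure of
\cite[Proposition~3.2]{SSV16}, whose routine verification we include for
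completeness.

\begin{proposition}\label{prop:inj}
The componentwise cofibrations and weak equivalences define a left proper
simplicial cellular model structure on $\sP$. A map
$(f,f^\flat)\colon(A,M)\to(B,N)$ is a fibration if and only if $f$ and
$\tilde f\colon M\to A\times_BN$ are fibrations.
\end{proposition}

\begin{proof}
If $f$ is an acyclic fibration, then so is $A\times_BN\to N$. Hence
$(f,f^\flat)$ is an acyclic fibration if and only if $f$ and $\tilde f$
are. A lifting problem is solved by lifting first against $f$ and then
against $\tilde f$. A map is factored by choosing first $A\to A'\to B$ and
then $M\to M'\to A'\times_BN$. The other model category axioms are clear.
Left properness and the pushout product axiom involve only colimits,
cofibrations and weak equivalences, so they are inherited from $\sR$
and~$\sM$.

For an inclusion of simplicial sets $K\to L$, consider the maps
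\[
(\IZ[\free K],1)\to(\IZ[\free L],1)
\qquad\text{and}\qquad
(\IZ[\free L],\free K)\to(\IZ[\free L],\free L).
\]
Lifting them against $(f,f^\flat)$ amounts to lifting $K\to L$ against $f$
and $\tilde f$, respectively. So the boundary and horn inclusions yield
generating cofibrations and generating acyclic cofibrations, with finitely
presented domains and codomains.

Two conditions for cellularity \cite[Definition~12.1.1]{Hir03} remain.
First, cofibrations must be effective monomorphisms. In each degree, a
relative cell complex in $\sR$ or $\sM$ adjoins free generators, and
sending them to $1$ defines a retraction. So a cofibration is a split
monomorphism in each component and degree, and is therefore the equalizer
of its cokernel pair.

Second, the domains and codomains of the generating cofibrations must be
compact. By the first condition, subcomplexes of a relative cell complex
are subobjects. Every simplex lies in a finite subcomplex, by induction on
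the stage at which it appears: it is an expression in finitely many
earlier simplices and simplices of finitely many new cells, and each of
these cells is attached along an object generated by finitely many
simplices. Hence every map from a finitely generated object factors
through a finite subcomplex.
\end{proof}

Since simplicial rings are Kan complexes, $(A,M)$ is injectively fibrant
precisely when $\alpha\colon M\to A$ is a Kan fibration.

\begin{definition}
For $(A,M)\in\sP$, let $A^\times\subset A$ be the union of the path
components that are units of $\pi_0A$, and put
$M^u=\alpha^{-1}(A^\times)$. We say that $(A,M)$ is \emph{log} if
$M^u\to A^\times$ is a weak equivalence.
\end{definition}

\begin{construction}\label{constr:log}
Given $X=(A,M)$, factor $M^u\to A^\times$ functorially in $\sM$ into a
cofibration $M^u\to G$ and an acyclic fibration $G\to A^\times$. The
\emph{logification} of $X$ is $X^a=(A,M^a)$, where $M^a=M\amalg_{M^u}G$.
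It receives a natural cofibration $X\to X^a$.
\end{construction}

\begin{lemma}\label{lem:logification}
The log condition is invariant under weak equivalences, and logification
preserves weak equivalences. For every $X$, the object $X^a$ is log.
\end{lemma}

\begin{proof}
A weak equivalence in $\sP$ restricts to weak equivalences on the unions
of components $A^\times$ and $M^u$, and hence induces one on $G$. This
proves the first claim. The second follows from the gluing lemma in the
left proper category $\sM$.

In each degree, $M^a$ is the quotient of $M\times G$ by the equivalence
relation generated by $(mv,g)\sim(m,vg)$ for $v\in M^u$. A pair $(m,g)$
maps to $A^\times$ if and only if $m\in M^u$. So $M^u\times G$ is a union
of equivalence classes, and $(M^a)^u=(M^u\times G)/{\sim}\cong G$. This
maps to $A^\times$ by a weak equivalence.
\end{proof}

\subsection{The log model structure}
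Let $T$ be the simplicial ring obtained from the polynomial ring
$\IZ[t,s]$ by attaching one free $1$-cell, an edge from $ts$ to $1$. The
maps $\IZ\to\IZ[t]\to T$ are cofibrations, and
\[
\lambda\colon (T,1)\longrightarrow(T,\free t)
\]
is a map between cofibrant objects of $\sP$.

\begin{theorem}[{\cite[Theorem~3.13]{SSV16}}]\label{thm:model}
There is a left proper simplicial cellular model structure on $\sP$ in
which
\begin{itemize}
\item the cofibrations are the injective cofibrations,
\item a map $g$ is a weak equivalence if and only if $g^a$ is a
componentwise weak equivalence, and
\item the fibrant objects are the injectively fibrant objects that are
log.
\end{itemize}
\end{theorem}

\begin{proof}
Apply (H) to the injective model structure and the map $\lambda$.
Lemma~\ref{lem:objects} below identifies the fibrant objects. By
Lemma~\ref{lem:maps}, a map $g\colon X\to Y$ is a $\lambda$-local
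equivalence if and only if $g^a$ is one. The injective fibrant
replacements of $X^a$ and $Y^a$ are log by Lemma~\ref{lem:logification},
and hence $\lambda$-local. So $g^a$ is a $\lambda$-local equivalence if
and only if it is a componentwise weak equivalence.
\end{proof}

\begin{lemma}\label{lem:objects}
An injectively fibrant object $(A,M)$ is $\lambda$-local if and only if it
is log.
\end{lemma}

\begin{proof}
Evaluation at $t$ is a Kan fibration $\bfHom(T,A)\to\bfHom(\IZ[t],A)=A$.
Its fibre over a vertex $a$ is
\[
\{(b,\gamma)\in A\times A^{\Delta^1}\mid \gamma(0)=ab,\ \gamma(1)=1\},
\]
the homotopy fibre over $1$ of multiplication by $a$. If $a$ is not a unit
in $\pi_0A$, this is empty. Otherwise multiplication by $a$ is a homotopy
equivalence, and the fibre is contractible. So evaluation at $t$ is an
acyclic fibration $\bfHom(T,A)\to A^\times$.

A map $(T,\free t)\to(A,M)$ is a ring map $T\to A$ together with a lift to
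$M$ of the image of $t$, and such a lift lies in $M^u$. We thus have a
cartesian square
\[
\xymatrix@-.5pc{
\bfHom((T,\free t),(A,M)) \ar[r]\ar[d]_{\lambda^*} & M^u\ar[d]\\
\bfHom((T,1),(A,M)) \ar[r] & A^\times}
\]
whose horizontal maps are acyclic fibrations. One vertical map is
therefore a weak equivalence if and only if the other is.
\end{proof}

\begin{lemma}\label{lem:maps}
For every $X=(A,M)$, the map $X\to X^a$ is a $\lambda$-local equivalence.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:logification} we may assume that $X$, and hence $X^a$,
is cofibrant. Let $Y=(B,N)$ be $\lambda$-local. To extend
$(f,f^\flat)\colon X\to Y$ over $X^a$ is to give a map $G\to N$ that
agrees with $f^\flat$ on $M^u$ and covers $G\to A^\times\to B^\times$. Any
such map lands in $N^u$. The same holds with $Y^{\Delta^n}$ in place of
$Y$, and $(-)^{\Delta^n}$ commutes with $(-)^\times$ and $(-)^u$. So the
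square
\[
\xymatrix@-.5pc{
\bfHom(X^a,Y)\ar[r]\ar[d] & \bfHom(G,N^u)\ar[d]\\
\bfHom(X,Y)\ar[r] &
\bfHom(M^u,N^u)\times_{\bfHom(M^u,B^\times)}\bfHom(G,B^\times)}
\]
is cartesian. The map $M^u\to G$ is a cofibration, and $N^u\to B^\times$
is an acyclic fibration by Lemma~\ref{lem:objects}. As $\sM$ is a
simplicial model category, the right vertical map is an acyclic fibration.
Hence so is the left one.
\end{proof}

\begin{remark}\label{rem:credit-local}
Construction~\ref{constr:log} and the plan of localizing the injective
model structure are taken from \cite{SSV16}, and
Lemmas~\ref{lem:objects} and~\ref{lem:maps} play the roles of
\cite[Lemmas~3.14 and~3.15]{SSV16}. Localization at a single map with
source $(\IZ[s^{\pm1}],1)$ is used in \cite[Definition~8.4]{HL26} to
define associative animated log rings. The ring $T$ is the familiar cell
model of a Laurent polynomial ring. We use only its presentation, and so
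need neither its homotopy type nor the theory of localization of
simplicial rings.
\end{remark}

\section{Log-derivations and square zero extensions}\label{sec:der}

From now on $\sP$ carries the projective model structure.

\subsection{The log cotangent complex}
For $Y=(B,N)$ with structure map $\beta$ and a simplicial $B$-module $D$,
put $Y\oplus D=(B\oplus D,N\times D)$. Here $B\oplus D$ is the split
square zero extension, and the structure map is
$(n,x)\mapsto(\beta(n),\beta(n)x)$. This is an object over $Y$ with a zero
section $0\colon Y\to Y\oplus D$.

\begin{definition}\label{def:cotangent}
Factor a map $X\to Y$ into a cofibration $X\to Y'=(B',N')$ and an acyclic
fibration $Y'\to Y$. The \emph{log cotangent complex} is
$\IL_{Y/X}=\Omega_{Y'/X}\otimes_{B'}B$, where the log differentials of
\cite[1.7]{Kat89} are formed in each degree.
\end{definition}

This is the definition of \cite[\S 4.2]{SSV16}, which extends that of
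Gabber \cite[\S 8]{Ols05}. The universal property of log differentials
says that $B$-linear maps $\IL_{Y/X}\to D$ correspond to maps
$Y'\to Y\oplus D$ under $X$ and over $Y$. Applying it to the modules
$D^{\Delta^n}$ gives
\begin{equation}\label{eq:represent}
\bfHom_B(\IL_{Y/X},D)\cong\bfHom_{X//Y}(Y',Y\oplus D).
\end{equation}
Since $Y\oplus-$ preserves acyclic fibrations, $\IL_{Y/X}$ is cofibrant in
the usual model structure on simplicial $B$-modules \cite[II.6]{Qui67}.
All modules are fibrant, so the left hand side of~\eqref{eq:represent} is
a derived mapping space.

\subsection{Square zero extensions}
A map of discrete log rings $(\pi,\pi^\flat)\colon(R,P)\to(S,Q)$ is a
\emph{strict square zero extension} if $\pi$ is surjective, its kernel $J$
satisfies $J^2=0$, and $Q$ is the log structure associated with $P\to S$.
We mean the last condition in the classical sense. The corresponding
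condition for Construction~\ref{constr:log} implies it, by passing to
$\pi_0$.

We regard $R^\times$ as a submonoid of $P$ by the log condition. Since
$J^2=0$, the preimage of $S^\times$ in $P$ is $R^\times$, and
$S^\times=R^\times/(1+J)$. Strictness therefore says that
\begin{equation}\label{eq:orbits}
Q\cong P\amalg_{R^\times}S^\times\cong P/(1+J).
\end{equation}
If $P$ is integral, that is, cancellative, then $1+J$ acts freely on $P$.
So the next theorem contains \cite[Theorem~4.17]{SSV16}.

Let $V$ be the simplicial $S$-module with $V_n=J^{n+1}$, the module of
functions $[n]\to J$. It is contractible, being the nerve of a groupoid
with exactly one morphism between any two objects. We write $J[1]=V/J$ for
its quotient by the constant functions. Taking successive differences
identifies $J[1]$ with the nerve of the group $J$, the usual model for the
suspension of $J$.

\begin{theorem}\label{thm:square}
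Let $E=(R,P)\to F=(S,Q)$ be a strict square zero extension of discrete log
rings with kernel $J$, and suppose that $1+J$ acts freely on $P$. Then
there is a cartesian square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix@-.5pc{
E\ar[r]\ar[d] & F\ar[d]^{0}\\
C\ar[r]^-{c} & F\oplus J[1]}}
\end{equation}
in $E/\sP/F$ in which $c$ is a fibration and the augmentation
$\varepsilon\colon C\to F$ is an acyclic fibration. In particular,
\[
d=c\,\varepsilon^{-1}\in\pi_0\Map_{E/\sP/F}(F,F\oplus J[1])
\]
is a log-derivation, and $E\to F$ is isomorphic in $\Ho(\sP/F)$ to the
homotopy pullback of the zero section along $d$.
\end{theorem}

\begin{proof}
Let $C$ be the \v{C}ech nerve of $E\to F$, so that
$C_n=E\times_F\dots\times_FE$ with $n+1$ factors, and let $E\to C$ be the
diagonal. By~\eqref{eq:orbits}, the $n$-simplices of the ring and of the
monoid of $C$ have the form
\[
r+x=(r+x_0,\dots,r+x_n)\quad\text{and}\quad
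p(1+x)=(p(1+x_0),\dots,p(1+x_n))
\]
with $r\in R$, $p\in P$ and $x\in V_n$. Once $r$ or $p$ is chosen, $x$ is
unique; for the monoid this is the freeness of the action. Another choice
of $r$ or $p$ changes $x$ by a constant, because $(1+y)(1+z)=1+y+z$ for
$y,z\in J$. So the formulas
\[
c(r+x)=(\pi(r),[x]),\qquad c(p(1+x))=(\pi^\flat(p),[x])
\]
define maps of simplicial sets. They form a morphism in $E/\sP/F$, since
\begin{align*}
(r+x)+(r'+x')&=(r+r')+(x+x'),\\
(r+x)(r'+x')&=rr'+(rx'+r'x),\\
p(1+x)\cdot p'(1+x')&=pp'(1+x+x'),\\
\alpha(p(1+x))&=\alpha(p)+\alpha(p)x.
\end{align*}

The preimage of the zero section consists of the simplices with constant
$x$, which form the diagonal. Thus~\eqref{eq:square} is cartesian. Over
each element of $S$ or $Q$, the choice of a preimage $r$ or $p$ identifies
$\varepsilon$ with $V\to *$ and $c$ with $V\to J[1]$. The former is an
acyclic fibration, and the latter is a fibration because it is a
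surjection of simplicial groups. Hence $\varepsilon$ is an acyclic
fibration and $c$ is a fibration. All four objects in~\eqref{eq:square}
are fibrant, so the square is homotopy cartesian. This gives the last
assertion.
\end{proof}

\begin{remark}\label{rem:credit-torsor}
Viewing a square zero extension as a torsor, classified by a simplicial
cocycle, goes back to Beck~\cite{Bec67}, Quillen~\cite[II.5]{Qui67} and
Duskin~\cite{Dus75}. That $P\to Q$ is a torsor under $1+J$ is classical
\cite[IV.2.1]{Ogu18}. Over a discrete base, extensions are classified by
the log cotangent complex in \cite[\S 8]{Ols05} and, under the same
freeness hypothesis as above, in \cite[\S 5]{CM18}. The isomorphism
$R\times_SR\cong R\oplus J$, which underlies $c$ in degree one, also
appears in \cite[\S 8]{HL26}. The point of Theorem~\ref{thm:square} is
that on the whole \v{C}ech nerve the classical cocycle is a fibration of
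pre-log simplicial rings, so that no homotopies have to be constructed.
\end{remark}

\section{Derived log-\'etale and log-smooth maps}\label{sec:etale}

We recall the definitions of \cite[\S\S 5--6]{SSV16}.

\begin{definition}\label{def:classical}
A map $X\to Y$ of discrete log rings is \emph{log-smooth} if its ring map
is finitely presented and, for each strict square zero extension $E\to F$
of integral log rings under $X$, every map $Y\to F$ under $X$ lifts to a
map $Y\to E$ under $X$. It is \emph{log-\'etale} if moreover these lifts
are unique.
\end{definition}

\begin{definition}
Let $X=(A,M)\to Y=(B,N)$ be a map of log simplicial rings. Suppose that
$A\to B$ is homotopically finitely presented, meaning that
$\Map_{A/\sR}(B,-)$ preserves filtered homotopy colimits
\cite[Definition~1.2.3.1]{TV08}. The map is \emph{derived log-\'etale} if
$\IL_{Y/X}\simeq0$. It is \emph{derived log-smooth} if
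$\Hom_{\Ho(\Mod_B)}(\IL_{Y/X},D)=0$ for all simplicial $B$-modules $D$
with $\pi_0D=0$.
\end{definition}

\begin{theorem}[{\cite[Theorems~5.6 and~6.4]{SSV16}}]\label{thm:etale}
If $X\to Y$ is derived log-\'etale, then $\pi_0X\to\pi_0Y$ is a
log-\'etale map of discrete log rings. If $X\to Y$ is derived log-smooth,
then $\pi_0X\to\pi_0Y$ is log-smooth.
\end{theorem}

\begin{proof}
Applying $\pi_0$ to the log condition shows that $\pi_0X$ and $\pi_0Y$ are
log rings. On discrete $\pi_0A$-algebras, $\Map_{A/\sR}(B,-)$ agrees with
$\Hom_{\pi_0A}(\pi_0B,-)$, and filtered colimits are homotopy colimits.
The latter functor thus preserves filtered colimits, so $\pi_0B$ is
finitely presented over $\pi_0A$.

Now fix an extension $E\to F$ as in Definition~\ref{def:classical}, with
kernel $J$, and a map $\pi_0Y\to F$, all under $\pi_0X$. Let $\Lambda$ be
the set of its lifts to $E$. With $Y'$ as in
Definition~\ref{def:cotangent}, consider the functor
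$\Phi=\bfHom_{X//F}(Y',-)$. It preserves limits, and it preserves
fibrations and acyclic fibrations because $X\to Y'$ is a cofibration.

We apply $\Phi$ to~\eqref{eq:square}. The space $\Phi(F)$ is a point, so
$\Phi(C)$ is contractible. Since $E$ is discrete and $\pi_0Y'=\pi_0Y$, the
space $\Phi(E)$ is the discrete set $\Lambda$. Since
$Y\times_F(F\oplus J[1])=Y\oplus J[1]$, the remaining corner is computed
by~\eqref{eq:represent}. So $\Lambda$ is the fibre over $0$ of a Kan
fibration
\[
\Phi(C)\longrightarrow\bfHom_B(\IL_{Y/X},J[1])
\]
with contractible total space.

In the derived log-smooth case the base is connected, because
$\pi_0J[1]=0$. The fibration is then surjective, and $\Lambda$ is not
empty. In the derived log-\'etale case the base is contractible. Then
$\Lambda$ is contractible, and so has exactly one element.
\end{proof}

\begin{remark}
The hypothesis in \cite[Theorem~5.6]{SSV16} that $\pi_0M\to\pi_0N$ be
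finitely presented was not needed. The proof also gives the lifting
properties for every strict square zero extension in which $1+J$ acts
freely, whether or not the monoids are integral.
\end{remark}

\begin{thebibliography}{SSV16}

\bibitem[Bec67]{Bec67}
J.~M. Beck, \emph{Triples, algebras and cohomology}, Ph.D. thesis,
Columbia University, 1967; Repr. Theory Appl. Categ. \textbf{2} (2003).

\bibitem[CM18]{CM18}
J.~Conde-Lago and J.~Majadas, \emph{Homological characterization of
regularity in logarithmic algebraic geometry}, arXiv:1803.04752.

\bibitem[Dus75]{Dus75}
J.~Duskin, \emph{Simplicial methods and the interpretation of ``triple''
cohomology}, Mem. Amer. Math. Soc., no.~163 (1975).

\bibitem[Hir03]{Hir03}
P.~S. Hirschhorn, \emph{Model categories and their localizations}, Math.
Surveys Monogr., vol.~99, Amer. Math. Soc., 2003.

\bibitem[HL26]{HL26}
D.~van der Horst and T.~Lundemo, \emph{Associative log rings and their
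bimodules}, arXiv:2611.23064.

\bibitem[Kat89]{Kat89}
K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, Algebraic
analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989,
pp.~191--224.

\bibitem[Lun23]{Lun23}
T.~Lundemo, \emph{On deformation theory in higher logarithmic geometry},
arXiv:2311.05493.

\bibitem[Ogu18]{Ogu18}
A.~Ogus, \emph{Lectures on logarithmic algebraic geometry}, Cambridge
Stud. Adv. Math., vol.~178, Cambridge Univ. Press, 2018.

\bibitem[Ols05]{Ols05}
M.~C. Olsson, \emph{The logarithmic cotangent complex}, Math. Ann.
\textbf{333} (2005), 859--931.

\bibitem[Qui67]{Qui67}
D.~G. Quillen, \emph{Homotopical algebra}, Lecture Notes in Math.,
vol.~43, Springer, 1967.

\bibitem[Rez02]{Rez02}
C.~Rezk, \emph{Every homotopy theory of simplicial algebras admits a
proper model}, Topology Appl. \textbf{119} (2002), 65--94.

\bibitem[SSV16]{SSV16}
S.~Sagave, T.~Sch\"urg and G.~Vezzosi, \emph{Derived logarithmic
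geometry~I}, J. Inst. Math. Jussieu \textbf{15} (2016), 367--405;
arXiv:1307.4246.

\bibitem[Sch97]{Sch97}
S.~Schwede, \emph{Spectra in model categories and applications to the
algebraic cotangent complex}, J. Pure Appl. Algebra \textbf{120} (1997),
77--104.

\bibitem[TV08]{TV08}
B.~To\"en and G.~Vezzosi, \emph{Homotopical algebraic geometry II:
geometric stacks and applications}, Mem. Amer. Math. Soc. \textbf{193}
(2008), no.~902.

\bibitem[Zha26]{Zha26}
R.~Zhang, \emph{Derived logarithmic deformation theory and moduli stacks
of derived logarithmic structures}, arXiv:2601.15256.

\end{thebibliography}
\end{document}
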